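\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\O{\mathcal{O}}
\def\re{\operatorname{Re}}
\def\dist{\operatorname{dist}}

\begin{document}
\title{Omitted values and zeros of sections of power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a non-constant entire function without zeros takes arbitrarily small values at the zeros of the sections of its Taylor series. This answers a question of Newman and Abian. The result comes with an essentially sharp rate and extends to isolated essential singularities.
\end{abstract}

\section{Introduction and results}
The zeros of the sections
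\[
s_n(z)=\sum_{j=0}^n a_jz^j
\]
of an entire function $f(z)=\sum_{j=0}^\infty a_jz^j$ have been studied for more than a century; see \cite{ESV,Rosenbloom,Vargas}. The subject begins with the following theorem of Hurwitz.

\begin{thmx}\label{thmA}
Let $f$ be a non-constant entire function. Every neighborhood of a zero of $f$ contains a zero of $s_n$ for all large $n$. A compact set free of zeros of $f$ is free of zeros of $s_n$ for all large $n$.
\end{thmx}

Thus if $f$ omits the value $0$, then the zeros of $s_n$ tend to $\infty$. In this case we denote by $z_n$ any zero of $s_n$ of smallest modulus and put $r_n=|z_n|$. The model example was analyzed by Szeg\H{o}~\cite{Szego}.

\begin{thmx}\label{thmB}
For $f(z)=e^z$ the zeros of $s_n(nz)$ accumulate exactly on the curve $\{z\colon |ze^{1-z}|=1,\ |z|\leq 1\}$.
\end{thmx}

It follows that $z_n\sim-\kappa n$, where $\kappa=0.278\ldots$ solves $\kappa e^{1+\kappa}=1$. So for the exponential function $f(z_n)$ tends to $0$ at a geometric rate. Limit curves are also known for other functions with regular asymptotic behavior \cite{ESV,Rosenbloom,Vargas}. For general $f=e^g$, Buckholtz~\cite{Buckholtz} related the growth of $r_n$ to that of $g$.

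Newman and Abian asked whether, for every non-constant entire function $f$ without zeros and every $\varepsilon>0$, some section has a zero at which $|f|<\varepsilon$. This is Problem~2.60 in the collection of Hayman and Lingham~\cite{HL}. For functions with zeros the corresponding statement is contained in Theorem~\ref{thmA}. We know of no earlier solution of the problem, and we show here that the answer is affirmative.

\begin{theorem}\label{thm1}
Let $f$ be a non-constant entire function without zeros. Then
\[
\liminf_{n\to\infty}|f(z_n)|=0 .
\]
\end{theorem}

This is a special case of a quantitative result about Laurent series. We write $M(r,f)$ and $L(r,f)$ for the maximum and the minimum of $|f|$ on the circle $|z|=r$.

\begin{theorem}\label{thm2}
Let $f(z)=\sum_{j=-\infty}^\infty a_jz^j$ be holomorphic and without zeros for $1\leq|z|<\infty$, with an essential singularity at $\infty$. Put $s_n(z)=\sum_{j\leq n}a_jz^j$. Let $z_n$ be a zero of $s_n$ of smallest modulus in $\{z\colon |z|\geq1\}$, and let $r_n=|z_n|$. Let $\varphi$ be a positive non-decreasing function with
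\begin{equation}\label{1a}
\int^\infty\frac{dt}{t\varphi(t)}<\infty .
\end{equation}
Then there is an infinite subset of $\N$ on which
\begin{equation}\label{1b}
\log|f(z_n)|\sim\log L(r_n,f)\quad\text{as } n\to\infty
\end{equation}
and
\begin{equation}\label{1c}
|f(z_n)|\leq\exp\!\left(-\frac{n}{\varphi(n)}\right).
\end{equation}
\end{theorem}

Since $|f(z_n)|\geq L(r_n,f)$, the relation \eqref{1b} says that on the logarithmic scale $f(z_n)$ is as small as it can be. In \eqref{1c} we may take $\varphi(t)=(\log t)^{1+\delta}$ with $\delta>0$. In Section~\ref{sec5} we show that we may not take $\varphi(t)=\log t$, or $\varphi(t)=\log t\,\log\log t$, and so on. We also show that one has to pass to a subsequence, even in Theorem~\ref{thm1}.

Theorem~\ref{thm2} yields a version of the Casorati--Weierstrass theorem for sections. Suppose that $\infty$ is an isolated essential singularity of $f$ and that $a\in\C$. Then there are points $w_k\to\infty$ and finite partial sums $P_k$ of the Laurent series such that $P_k(w_k)=a$ and $f(w_k)\to a$. If the $a$-points of $f$ accumulate at $\infty$, this follows from Hurwitz's theorem. Otherwise we apply Theorem~\ref{thm2} to $f(cz)-a$ with large $c$, and then use Hurwitz's theorem to truncate the series on the left.

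Theorem~\ref{thm1} finds zeros of sections in the set $\{z\colon|f(z)|<\varepsilon\}$. Under a mild growth restriction we find them in each component of this set. Here $f$ is allowed to have zeros.

\begin{theorem}\label{thm3}
Let $f$ be a non-constant entire function such that
\begin{equation}\label{1d}
\log\log M(r,f)=o(\sqrt r)\quad\text{as }r\to\infty ,
\end{equation}
and let $\varepsilon>0$. Then every component of $\{z\colon|f(z)|<\varepsilon\}$ contains a zero of $s_n$ for infinitely many $n$.
\end{theorem}

In particular, this applies to all functions of finite order. We do not know whether \eqref{1d} can be omitted.

Our method comes from the work of Bergweiler and Eremenko \cite{BE1,BE2} on radially distributed values. They consider functions which omit $0$ and $1$ off some rays, and use Landau's theorem to carry the information that such a function is very large, or very small, from one point to another. They combine this with a choice of scale governed by the condition \eqref{1a}, and with estimates of harmonic measure; see Lemma~2.2, the proof of Proposition~1.1 and Section~3 in~\cite{BE2}.

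We apply these ideas to the functions
\begin{equation}\label{1e}
F_j(z)=\frac{a_jz^j}{s_j(z)}=1-\frac{s_{j-1}(z)}{s_j(z)} .
\end{equation}
If $a_j\neq0$, then, apart from the origin, $F_j$ omits $0$, $1$ and $\infty$ wherever $s_{j-1}$ and $s_j$ have no zeros. Vieta's formula bounds the term $|a_j|r_j^j$ only by a constant. Lemma~\ref{lem5} below replaces this constant, essentially, by the minimum modulus.

\section{Preliminaries}
We write $D(a,t)$ for the open disk with center $a$ and radius $t$. The first lemma contains the theorem of Schottky, in the form given by Ahlfors~\cite{Ahlfors}, and that of Landau, which follows from it by Cauchy's estimate.

\begin{lemma}\label{lem1}
Let $F$ be holomorphic in $D(a,t)$ and omit $0$ and $1$ there. Then
\begin{equation}\label{2a}
\log|F(z)|\leq\frac{t+|z-a|}{t-|z-a|}\left(7+\log^+|F(a)|\right)
\quad\text{for }z\in D(a,t).
\end{equation}
Moreover, there is an absolute constant $C$ such that $|F'(a)|\leq C/t$ if $|F(a)|=1$.
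\end{lemma}

The letter $C$ will always denote this constant. Next we state the Beurling--Nevanlinna estimate of harmonic measure \cite[\S4.5]{Ransford}.

\begin{lemma}\label{lem2}
Let $v$ be subharmonic in $D(b,t)$, with $0\leq v\leq B$. Suppose that $v$ has a zero on every circle $|z-b|=s$ with $0<s<t$. Then
\[
v(z)\leq\frac{4B}{\pi}\sqrt{\frac{|z-b|}{t}}\quad\text{for }z\in D(b,t).
\]
\end{lemma}

The following lemma combines a result of Wiman--Valiron theory with the growth lemma of Borel and Nevanlinna.

\begin{lemma}\label{lem3}
Let $g$ be a non-constant entire function and let $\psi$ be a positive non-decreasing function with $\int^\infty dt/(t\psi(t))<\infty$. Then there is a sequence of radii $R\to\infty$ along which, with $G=M(R,g)$,
\[
\max_{|z|=R}\re(-g(z))\sim G
\quad\text{and}\quad
M\!\left(Re^{1/\psi(G)},g\right)\sim G .
\]
\end{lemma}

\begin{proof}
The first relation holds as $R\to\infty$ outside a set of finite logarithmic measure. This is clear for polynomials; for transcendental $g$ see~\cite{Hayman74}.

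Let $c>1$, and for large $l\in\N$ define $\tau_l$ by $M(\tau_l,g)=c^l$. If $\tau_l\leq R<\tau_{l+1}$ and $M(Re^{1/\psi(G)},g)>cG$, then $\log(\tau_{l+1}/R)<1/\psi(c^l)$. As $\sum_l1/\psi(c^l)<\infty$, the set of all such $R$ has finite logarithmic measure. Letting $c\to1$ we obtain the required sequence.
\end{proof}

For the rest of this section let $f$ be as in Theorem~\ref{thm2}, and assume that the image of the unit circle has winding number $0$ about the origin. Then
\begin{equation}\label{2b}
f=e^{g+g_0},
\end{equation}
where $g$ is a non-constant entire function and $g_0$ is bounded for $|z|\geq 1$. The Borel--Carath\'eodory inequality shows that there is $c>0$ with
\begin{equation}\label{2c}
V(r):=-\log L(r,f)\geq cr\quad\text{for large }r .
\end{equation}
We fix $r^*\geq2$ such that $L(r^*,f)<L(1,f)$. As $V$ is convex in $\log r$, it is increasing for $r\geq r^*$. By Hurwitz's theorem, $r_j\to\infty$.

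\begin{lemma}\label{lem4}
There is a constant $A$ such that, for all large $j$,
\begin{equation}\label{2d}
|a_j|r_j^j\leq A ,
\end{equation}
and such that for $0<\eta\leq1$ and $2\leq|z|\leq e^{-\eta}r_j$ we have
\begin{equation}\label{2e}
|s_j(z)|\geq\left(\frac{\eta}{6}\right)^{j}
\quad\text{and}\quad
\left|\frac{zs_j'(z)}{s_j(z)}\right|\leq\frac{5j}{\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $A$ such that $1/A<|f|<A$ on the unit circle. For large $j$ the function $s_j$ satisfies the same inequalities, has winding number $0$, and has a pole of some order $d\leq j$ at $\infty$. So it has exactly $d$ zeros $\zeta_1,\dots,\zeta_d$ in $\{z\colon|z|>1\}$, and
\[
s_j(z)=h(z)\prod_{l=1}^d\left(1-\frac{z}{\zeta_l}\right),
\]
where $u=\log|h|$ is harmonic for $1\leq|z|\leq\infty$. On the unit circle $u$ has the same mean value as $\log|s_j|$. Hence $|a_d\zeta_1\cdots\zeta_d|=e^{u(\infty)}\leq A$, which gives \eqref{2d}.

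For large $j$ we have $r_j\geq2$ and thus $|u|\leq\log A+d\log2\leq j$ on the unit circle. So $|u(z)|\leq j$ for $|z|\geq1$, and therefore
\[
\left|\frac{zh'(z)}{h(z)}\right|\leq\frac{2j|z|}{|z|-1}\leq4j\quad\text{for }|z|\geq2 .
\]
For $|z|\leq e^{-\eta}r_j$ we have $|1-z/\zeta_l|\geq\eta/2$ and $|z/(z-\zeta_l)|\leq1/\eta$. Now \eqref{2e} follows.
\end{proof}

The next lemma is the main step. It is a relative of the classical result of Hurwitz~\cite{Hurwitz} on functions in a disk which omit one value and take another one only at the center.

\begin{lemma}\label{lem5}
If $j$ is large and $\rho\leq\min\{r_{j-1},r_j\}$, then
\[
|a_j|\rho^j\leq e^C|s_j(z)|\quad\text{for }r^*\leq|z|\leq\rho e^{-C/j}.
\]
\end{lemma}

\begin{proof}
Put $\sigma=\rho e^{-C/j}$. We may assume that $a_j\neq0$ and $\sigma\geq r^*$. The function $F_j$ given by \eqref{1e} is then holomorphic for $1\leq|z|<\rho$ and omits $0$ and $1$ there. For large $j$ we have $M(r^*,F_j)<1$ and $L(r^*,s_j)<L(1,s_j)$. Since $-\log L(r,s_j)$ is convex in $\log r$, the last inequality implies that $L(r,s_j)$ decreases on $[r^*,\rho)$.

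Suppose that $M(\sigma,F_j)>1$. Then there exist $r\in(r^*,\sigma)$ and $w$ with $|w|=r$ such that $|F_j(w)|=M(r,F_j)=1$. For $r^*/r\leq t<1$ we have
\[
|F_j(tw)|\leq\frac{|a_j|(tr)^j}{L(tr,s_j)}\leq t^j\,\frac{|a_j|r^j}{L(r,s_j)}=t^j .
\]
Hence $|wF_j'(w)|\geq j$.

On the other hand, $\zeta\mapsto F_j(we^\zeta)$ omits $0$ and $1$ in $D(0,\tau)$, where $\tau=\min\{\log2,\log(\rho/r)\}$. For large $j$ we have $\tau>C/j$, and Lemma~\ref{lem1} gives $|wF_j'(w)|<j$. This is a contradiction.

Thus $M(\sigma,F_j)\leq1$. For $r^*\leq|z|\leq\sigma$ we conclude that
\[
e^{-C}|a_j|\rho^j=|a_j|\sigma^j\leq L(\sigma,s_j)\leq|s_j(z)|. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm2}}
Let $p$ be the winding number of $f$ on the unit circle. Passing to $z^{-p}f(z)$ shifts the index of the sections by $p$ and does not move their zeros in $\{z\colon|z|\geq1\}$. It changes $\log|f(z_n)|$ and $\log L(r_n,f)$ by $\O(\log r_n)$, which is negligible by \eqref{2c}. So the theorem for $z^{-p}f(z)$ and $\varphi(t/2)/2$ implies the theorem for $f$ and $\varphi$. We may therefore assume that $p=0$. Replacing $\varphi(t)$ by $\min\{\varphi(t),(\log t)^2\}$ we may also assume that $\varphi(t)\leq(\log t)^2$.

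We apply Lemma~\ref{lem3} to the function $g$ in \eqref{2b}, with $\psi(t)=\varphi(\sqrt t)/18$. All asymptotic relations in this section refer to the resulting sequence of radii $R$. Put
\[
G=M(R,g),\qquad \eta=\frac{6}{\varphi(\sqrt G)}\qquad\text{and}\qquad\rho=Re^{2\eta}.
\]
Then $\eta\to0$ and $1/\eta\leq(\log G)^2$. Moreover, $V(R)\sim G$ and
\begin{equation}\label{3a}
\bigl|\log|f(z)|\bigr|\leq(1+o(1))G\quad\text{for }1\leq|z|\leq Re^{3\eta}.
\end{equation}
Let $n$ be the largest index for which $r_n<\rho$. Then $n\to\infty$ and thus $r_n\to\infty$. We will show that \eqref{1b} and \eqref{1c} hold for these $n$. Since $s_n(z_n)=0$, we have
\begin{equation}\label{3b}
|f(z_n)|\leq T+S,\quad\text{where}\quad T=|a_{n+1}|r_n^{n+1}
\quad\text{and}\quad S=\sum_{j\geq n+2}|a_j|\rho^j .
\end{equation}

We first bound $n$ from above. Let $N=\lceil5G/\eta\rceil$. Cauchy's estimate on the circle $|z|=\rho e^\eta$ and \eqref{3a} give
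\begin{equation}\label{3c}
\sum_{j>N}|a_j|\rho^j\leq e^{(1+o(1))G}\sum_{j>N}e^{-j\eta}
\leq\frac{e^{-(4+o(1))G}}{\eta}\leq e^{-3G}.
\end{equation}
Using \eqref{3a} again we see that $|f-s_j|<|f|$ for $1\leq|z|\leq\rho$ if $j\geq N$. Hence $n<N$, so that
\begin{equation}\label{3d}
n\eta<5G .
\end{equation}

Next we bound $n$ from below. Let $m=\max\{n+1,\lceil\eta^{-2}\rceil\}$. If $j>m$, then $r_{j-1}\geq\rho$, $r_j\geq\rho$ and $C/j\leq\eta$. Lemma~\ref{lem5} yields
\begin{equation}\label{3e}
|a_j|\rho^j\leq e^C|s_j(z)|\quad\text{for }j>m\text{ and }r^*\leq|z|\leq Re^\eta .
\end{equation}
For these $z$ we thus have
\[
\sum_{j>m}|F_j(z)|\leq e^C\sum_{j>m}e^{-j\eta}\leq\frac{e^{C-1/\eta}}{\eta}\to0 .
\]
Since $s_j/f=\prod_{l>j}(1-F_l)$, it follows that
\begin{equation}\label{3f}
s_j(z)\sim f(z)\quad\text{uniformly for }j\geq m\text{ and }r^*\leq|z|\leq Re^\eta .
\end{equation}
We take $j=m$ and $|z|=R$ and use the first inequality in \eqref{2e}. This gives
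\[
(1+o(1))G\leq m\log(6/\eta)\leq3m\log\log G .
\]
As $\eta^{-2}\leq(\log G)^4$, we conclude that
\begin{equation}\label{3g}
m=n+1\quad\text{and}\quad n\geq\frac{G}{\log G}.
\end{equation}
In particular, $n\geq\sqrt G$ and $n\eta\geq G/(\log G)^3$. Therefore
\begin{equation}\label{3h}
\eta\geq\frac{6}{\varphi(n)}\quad\text{and}\quad\frac1\eta=o(n\eta).
\end{equation}

We can now estimate $S$. Choose $z$ with $|z|=R$ and $|f(z)|=L(R,f)$. By \eqref{3e}, \eqref{3f} and \eqref{3g}, each term of $S$ is at most $2e^CL(R,f)$. Together with \eqref{3c} and $\log N=o(G)$ this implies that
\begin{equation}\label{3i}
S\leq2e^CNe^{-V(R)}+e^{-3G}\leq e^{-(1+o(1))G}.
\end{equation}

To estimate $T$ we note that $r_n<\rho\leq r_{n+1}$. So Lemma~\ref{lem5}, with $j=n+1$ and with $r_n$ in place of $\rho$, shows that
\begin{equation}\label{3j}
T\leq e^CL(r,s_{n+1})\quad\text{for }r^*\leq r\leq r_ne^{-C/(n+1)} .
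\end{equation}
We distinguish two cases.

Suppose first that $r_n\geq Re^\eta$. Since $C/(n+1)\leq\eta$, we may take $r=R$ in \eqref{3j}. Then \eqref{3f} gives
\begin{equation}\label{3k}
T\leq2e^CL(R,f)=e^{-(1+o(1))G}.
\end{equation}

Suppose now that $r_n<Re^\eta$. Then $r_n<e^{-\eta}r_{n+1}$, and \eqref{2d} yields
\begin{equation}\label{3l}
T\leq Ae^{-n\eta}.
\end{equation}
By the second inequality in \eqref{2e}, the function $\log|s_{n+1}|$ changes by at most $5C/\eta$ along each radial segment between the circles $|z|=r_ne^{-C/(n+1)}$ and $|z|=r_n$. Thus \eqref{3j} and \eqref{3f} also give
\begin{equation}\label{3m}
T\leq e^{C+5C/\eta}L(r_n,s_{n+1})\leq2e^{C+5C/\eta}e^{-V(r_n)}.
\end{equation}

In both cases we deduce from \eqref{3b} and \eqref{3i}, together with \eqref{3k} or \eqref{3l}, that
\[
|f(z_n)|\leq Ae^{-n\eta}+e^{-(1+o(1))G}.
\]
By \eqref{3d} and \eqref{3h} it follows that, for large $R$,
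\[
|f(z_n)|\leq e^{-n\eta/6}\leq e^{-n/\varphi(n)} .
\]
This is \eqref{1c}.

The last estimate also shows that $V(r_n)\geq n\eta/6$, and so $1/\eta=o(V(r_n))$ by \eqref{3h}. On the other hand, $V(r_n)\leq(1+o(1))G$ by \eqref{3a}. Hence \eqref{3i}, \eqref{3k} and \eqref{3m} imply that in both cases
\[
|f(z_n)|\leq T+S\leq e^{-(1+o(1))V(r_n)} .
\]
Since $|f(z_n)|\geq e^{-V(r_n)}$, we obtain \eqref{1b}. \qed

\section{Proof of Theorem~\ref{thm3}}
We may assume that $\varepsilon=1$. Let $U$ be a component of $\{z\colon|f(z)|<1\}$. If $f$ has a zero in $U$, then Theorem~\ref{thmA} applies. So let $f$ have no zeros in $U$. Then $U$ is unbounded by the minimum principle, and $f$ is transcendental. We argue by contradiction and suppose that $s_j$ has no zeros in $U$ for all large $j$.

Put $v=-\log|f|$ in $U$ and $v=0$ elsewhere. Then $v$ is continuous and subharmonic in $\C$. In this section we write $V(r)=\max_{|z|=r}v(z)$. If $b\in\partial U$, then $|f(b)|=1$, and by the maximum principle no circle centered at $b$ lies in $U$. So Lemma~\ref{lem2} applies to every disk centered at $b$. Using it for large disks and a fixed point $z\in U$ we find $c>0$ such that
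\begin{equation}\label{4a}
V(r)\geq c\sqrt r\quad\text{for large }r .
\end{equation}

Since $|a_j|^{1/j}\to0$, there are infinitely many $k$ such that $a_k\neq0$ and $|a_j|^{1/j}\leq|a_k|^{1/k}$ for all $j\geq k$. We let $k\to\infty$ through these values and put
\[
\rho=|a_k|^{-1/k}\quad\text{and}\quad\ell(z)=k\log\frac{\rho}{|z|}.
\]
Then $\rho\to\infty$,
\begin{equation}\label{4b}
|a_kz^k|=e^{-\ell(z)}\quad\text{and}\quad|a_jz^j|\leq\left(\frac{|z|}{\rho}\right)^{j}\quad\text{for }j\geq k .
\end{equation}
Define $R\in(0,\rho)$ by $V(R)=\ell(R)$. We denote this common value by $B$ and put $H=\min\{B,k\}$. We claim that
\begin{equation}\label{4c}
\frac{H}{\log k}\to\infty .
\end{equation}
If $R\leq\rho/2$, then $B\geq k\log2$. If $R>\rho/2$, then $B\geq c\sqrt{\rho/2}$ by \eqref{4a}. Also, Cauchy's estimate gives $e^k=|a_k|(e\rho)^k\leq M(e\rho,f)$, so that $\log k=o(\sqrt\rho)$ by \eqref{1d}. This proves \eqref{4c}.

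Put $h=RH/(4k)$ and $R'=R+h$. Then $h\leq R/4$ and
\begin{equation}\label{4d}
\ell(z)\geq B-\frac{kh}{R}\geq\frac34B\quad\text{for }|z|\leq R'.
\end{equation}
Consider the set
\[
K=\{z\in U\colon 0<|z|\leq R',\ v(z)\geq\ell(z)\}.
\]
For $|z|<R$ we have $v(z)\leq B<\ell(z)$, so $|z|\geq R$ on $K$. By \eqref{4d}, $K$ is a compact subset of $U$. It contains a point $w$ with $|w|=R$ and $v(w)=B$.

We claim that there are $a\in K$, $t>0$ and a point $\zeta$ with $|\zeta|\leq R'$ such that
\begin{equation}\label{4e}
D(a,t)\subset U\setminus\{0\},\qquad|\zeta-a|\leq\frac{19}{20}t
\qquad\text{and}\qquad\ell(\zeta)-v(\zeta)\geq\frac{H}{32}.
\end{equation}
Write $\delta(z)=\dist(z,\partial U)$. If $\delta(w)\geq h/4$, we take $a=w$, $t=h/4$ and $\zeta=(1-h/(8R))w$. Then $v(\zeta)\leq B$ and $\ell(\zeta)\geq B+kh/(8R)=B+H/32$, so \eqref{4e} holds.

If $\delta(w)<h/4$, we select an extremal point, as in the proof of Zalcman's lemma~\cite{Zalcman}. Let $a$ minimize
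\[
\frac{\delta(z)}{R'-|z|}
\]
among all $z\in K$ with $|z|<R'$, and put $t=\delta(a)$. Comparison with $w$ shows that $t<(R'-|a|)/4\leq h/4$. In particular, $D(a,t)\subset U\setminus\{0\}$. Choose $b\in\partial U$ with $|b-a|=t$. For $z\in D(b,t/2)$ we have
\[
\delta(z)<\frac t2\quad\text{and}\quad R'-|z|>R'-|a|-\frac32t>\frac58(R'-|a|).
\]
By the choice of $a$, the disk $D(b,t/2)$ does not meet $K$.

It follows that $v\leq B$ in this disk. Indeed, this is clear if $|z|\leq R$ or $z\notin U$, and otherwise $v(z)<\ell(z)<B$. For $\zeta=b+(a-b)/20$, Lemma~\ref{lem2} now gives
\[
v(\zeta)\leq\frac{4B}{\pi\sqrt{10}}<\frac B2 .
\]
Together with \eqref{4d} this yields $\ell(\zeta)-v(\zeta)\geq B/4$. Thus \eqref{4e} holds in this case as well.

By \eqref{4c} and \eqref{4d} we have $|\zeta|/\rho\leq e^{-1/k}$ for large $k$. So \eqref{4b} and \eqref{4e} imply that
\[
\left|\frac{a_j\zeta^j}{f(\zeta)}\right|\leq\exp\!\left(-\frac{H}{32}-\frac{j-k}{k}\right)\quad\text{for }j\geq k .
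\]
The sum of the right hand side over $j\geq k$ is at most $(k+1)e^{-H/32}$, which tends to $0$ by \eqref{4c}. Hence $|s_j(\zeta)|\geq|f(\zeta)|/2$ for $j\geq k$. If $j\geq k$ and $a_j\neq0$, we thus have
\[
\log\frac{1}{|F_j(\zeta)|}\geq\frac{H}{32}+\frac{j-k}{k}-1 .
\]
For these $j$ the function $1/F_j$ is holomorphic in $D(a,t)$ and omits $0$ and $1$ there. Now \eqref{2a} and \eqref{4e} give
\[
\log^+\frac{1}{|F_j(a)|}\geq\frac1{39}\left(\frac{H}{32}+\frac{j-k}{k}-1\right)-7 .
\]
The right hand side is positive for large $k$. Using \eqref{4c} once more we obtain
\[
\sum_{j\geq k}|F_j(a)|=\O\!\left(ke^{-H/1248}\right)\to0 .
\]
Therefore
\[
\frac{a_ka^k}{f(a)}=F_k(a)\prod_{j>k}(1-F_j(a))\to0 .
\]
But the left hand side has modulus $e^{v(a)-\ell(a)}\geq1$, since $a\in K$. This contradiction completes the proof. \qed

\section{Examples}\label{sec5}
We first show that \eqref{1c} cannot be improved much. Let $\exp_k$ and $\log_k$ denote the $k$-th iterates of $\exp$ and $\log$. For $k\geq2$ let $g=\exp_{k-1}$ and $f=e^g$, and define $\rho>0$ by $\rho g'(\rho)=n$. The function $f$ is admissible in the sense of Hayman~\cite{Hayman56}, and his theorem gives
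\[
a_n\rho^n\sim\frac{f(\rho)}{\sqrt{2\pi\left(\rho g'(\rho)+\rho^2g''(\rho)\right)}}\to\infty .
\]
Since $a_nr_n^n\leq f(0)$ by Vieta's formula, we have $r_n<\rho$ for large $n$. The coefficients of $g$ are positive, so $|f(z_n)|\geq e^{-g(\rho)}$. Now
\[
n=g(\rho)\log_1g(\rho)\cdots\log_{k-1}g(\rho),
\]
and therefore
\[
|f(z_n)|\geq\exp\!\left(-\frac{(1+o(1))\,n}{\log_1n\cdots\log_{k-1}n}\right)\quad\text{as }n\to\infty .
\]
Taking $k=l+2$ we see that for $\varphi(t)=\log_1t\cdots\log_lt$ the inequality \eqref{1c} fails for all large $n$.

Next we construct an entire function $f$ without zeros such that, for infinitely many $n$, we have $|f|\geq e^n$ at \emph{all} zeros of $s_n$. Put $g_1(z)=z$, $R_1=1$ and $n_0=1$. Suppose that a non-constant polynomial $g_k$ and a radius $R_k$ have been defined. Choose $n_k>n_{k-1}$ so large that the $n_k$-th section $P_k$ of $e^{g_k}$ is non-constant and has no zeros for $|z|\leq R_k$.

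By Runge's theorem there is a polynomial $h_k$, divisible by $z^{n_k+1}$, such that $|h_k(z)|\leq2^{-k}$ for $|z|\leq R_k$ and $\re(g_k+h_k)\geq n_k+1$ at the zeros of $P_k$. Put $g_{k+1}=g_k+h_k$, and choose $R_{k+1}\geq R_k+1$ larger than the moduli of these zeros.

The sequence $(g_k)$ converges locally uniformly to an entire function $g$. The $n_k$-th section of $f=e^g$ is $P_k$, and at its zeros we have $\re g\geq n_k$. So the lower limit in Theorem~\ref{thm1} cannot be replaced by a limit, however the zeros of the sections are chosen.

\end{document}
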